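\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imop}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GD}{\mathrm{GDCH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
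\newcommand{\cO}{\mathcal O}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Van}[1]{\textup{(V$_{#1}$)}}

\title[Powers of Debarre--Voisin fourfolds]{Powers of Debarre--Voisin Fourfolds and the Franchetta Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first four powers of the universal family of
Debarre--Voisin fourfolds have the Franchetta property. Moreover, for
every smooth Debarre--Voisin fourfold \(Y\), of any Picard number, the
cycle class map is injective on the subring of \(\CH^*(Y^4)\) generated
by divisors and generically defined cycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(X\) be a smooth complex projective variety, \(\CH^*(X)\) its Chow
ring with rational coefficients, and \(\cl:\CH^i(X)\to H^{2i}(X,\Q)\)
the cycle class map. The kernel of \(\cl\) is very large when \(X\)
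carries a nonzero holomorphic two-form. For a K3 surface, Beauville and
Voisin \cite{BV} showed that \(\cl\) is nevertheless injective on the
subring generated by divisors and \(c_2\). Two conjectures extend this
to higher dimensions. The first concerns a single variety.

\begin{conjecture}[Beauville--Voisin, \cite{Beauville,VoisinChow}]\label{conj:bv}
On a projective hyperk\"ahler variety, \(\cl\) is injective on the
subring generated by divisors and the Chern classes of the tangent bundle.
\end{conjecture}

The second concerns a smooth projective family \(\mathcal X\to B\) over
a smooth base. The ring of \emph{generically defined cycles} on the
\(m\)-th power of a fiber is
\[
\GD^*(X_b^m)=\Imop\bigl(\CH^*(\mathcal X\times_B\cdots\times_B\mathcal X)
\to\CH^*(X_b^m)\bigr).
\]
The \(m\)-th power of the family has the \emph{Franchetta property} if
\(\cl\) is injective on this ring for every \(b\). The generalized
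Franchetta conjecture predicts this for \(m=1\) over the moduli stacks
of polarized hyperk\"ahler varieties. Fu, Laterveer and Vial asked for
which \(m\) the property persists. They proved it for \(m\le2\) for Fano
varieties of lines on cubic fourfolds \cite{FLV}, and for \(m=1\) for
Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}. Laterveer and
Vial \cite{LV} proposed to combine the two conjectures by allowing both
divisors and generically defined cycles.

We study these questions for the fourfolds of Debarre and Voisin
\cite{DV}. Let \(V=\C^{10}\) and \(G_k=\Gr(k,V)\). A trivector
\(b\in\bw^3V^\vee\) defines
\[
Y_b=\{W\in G_6\mid b|_W=0\},\qquad F_b=\{K\in G_3\mid b|_K=0\}.
\]
Let \(B\subset\bw^3V^\vee\) be the open set where \(Y_b\) is smooth of
dimension four. For \(b\in B\), the fourfold \(Y_b\) is hyperk\"ahler of
\(\mathrm{K3}^{[2]}\)-type, and the hyperplane section \(F_b\) is smooth
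\cite{DV,DHOV}. The Chow groups of \(F_b\) were studied by Voisin
\cite{VoisinGen} and Laterveer \cite{Laterveer}.

Akazawa \cite{Akazawa} recently proved that \(\cl\) is injective on the
image of \(\CH^*(G_6)\) in \(\CH^*(Y_b)\), and that this image is
\(\GD^*(Y_b)\). This is the Franchetta property for \(m=1\). He deduced
Conjecture~\ref{conj:bv} when \(Y_b\) has Picard number one. We extend
his theorem to the fourth power.

\begin{theorem}\label{thm:main}
For every \(b\in B\), the cycle class map is injective on
\(\GD^*(Y_b^m)\) for \(m\le4\), and on \(\GD^*(F_b^k)\) for \(k\le6\).
\end{theorem}

Divisors can be added in any Picard number. Let
\(R^*(Y_b^m)\subset\CH^*(Y_b^m)\) be the subring generated by all
divisor classes and by the pullbacks of \(\GD^*(Y_b^j)\) under all
projections \(Y_b^m\to Y_b^j\) with \(j\le4\). It contains the
diagonals, the Chern classes, and the classes restricted from \(G_6^m\).

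\begin{theorem}\label{thm:divisors}
Let \(b\in B\), and put \(t=23-\rho(Y_b)\).
\begin{enumerate}
\item The cycle class map is injective on \(R^*(Y_b^m)\) for
\(m\le\max(4,t)\).
\item The following are equivalent: it is injective for \(m=t+1\); it is
injective for all \(m\); the motive of \(Y_b\) is finite-dimensional in
the sense of Kimura \cite{Kimura}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bv}
Every smooth Debarre--Voisin fourfold \(Y_b\) satisfies
Conjecture~\ref{conj:bv}. Both \(Y_b\) and \(F_b\) have a multiplicative
Chow--K\"unneth decomposition in the sense of \cite{SV}.
\end{corollary}

The assertion about \(F_b\) was suggested in \cite{Laterveer}. We do not
prove the Franchetta property for \(m\ge5\). By
Theorem~\ref{thm:divisors}, the case \(m=23\) would imply that a very
general \(Y_b\) has finite-dimensional motive.

\subsection*{Organization of the paper}

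Section~\ref{sec:preliminaries} introduces the primitive motive \(T\) of
the generic hyperplane section \(F\), and the traceless parts
\(T^{[k]}\) of its tensor powers. The stratification method of
\cite{FLV} shows that cycles on \(T^{[k]}\) come from linear relations
among \(k\) decomposable trivectors. The main point is that degenerate
relations contribute nothing to the traceless part. In
Section~\ref{sec:relations} we use this to treat \(k\le6\). The geometric
inputs are the Peskine variety and Bazhov's triangles \cite{Bazhov};
triangles play a similar role for cubic fourfolds in \cite{SV}.

Section~\ref{sec:main} treats the parts of \(T^{[7]}\) and \(T^{[8]}\)
that occur in the fourth power of the fourfold, and proves
Theorem~\ref{thm:main}. Section~\ref{sec:applications} derives the other
results, adapting Yin's argument for K3 surfaces \cite{Yin}. The
appendix contains the linear algebra.

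\section{Preliminaries}\label{sec:preliminaries}

\subsection{The generic trivector}

Let \(\kk\) be the function field of \(\bw^3V^\vee\), let \(\sigma\) be
the generic trivector, and put \(Y=Y_\sigma\), \(F=F_\sigma\). Until
Section~\ref{sec:applications}, Chow groups and motives are taken over
\(\kk\), while points are geometric points. The symbol \(V_j\) denotes a
\(j\)-dimensional subspace of \(V\).

An abstract isomorphism \(\overline\kk\simeq\C\) identifies \(\sigma\)
with a very general trivector, and we use it to define cohomology.
Specialization \cite[\S20.3]{Fulton} maps \(\CH^*(Y^m)\) onto
\(\GD^*(Y_b^m)\). It is compatible with cycle classes and with
composition of correspondences, and the same holds for \(F\). To prove
Theorem~\ref{thm:main}, it therefore suffices to show that \(\cl\) is
injective on the whole Chow rings of \(Y^m\) and \(F^k\).

By \cite{DV}, the Pl\"ucker class \(h\) on \(Y\) has
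Beauville--Bogomolov square \(22\), and the correspondence
\(\{K\subset W\}\) maps the vanishing cohomology of \(F\) isomorphically
onto \(H^2(Y,\Q)_{\mathrm{prim}}\). The geometric Picard number of \(Y\)
is one; see also \cite[\S5]{Akazawa}.

\begin{lemma}\label{lem:linear}
Let \(\Sigma\) be a complex variety and
\(\cE\subset\bw^3V\otimes\cO_\Sigma\) a subbundle of rank \(r\). Let
\(\Sigma(\sigma)\subset\Sigma_\kk\) be the zero scheme of
\(\sigma|_\cE\). The map \(\CH_*(\Sigma)\to\CH_{*-r}(\Sigma(\sigma))\),
\([\Gamma]\mapsto[\Gamma(\sigma)]\), is surjective. If \(\Sigma\) is
integral, then \(\Sigma(\sigma)\) is empty or integral of dimension
\(\dim\Sigma-r\). If \(\Sigma\) is smooth, so is \(\Sigma(\sigma)\).
\end{lemma}
\begin{proof}
The scheme \(\Sigma(\sigma)\) is the generic fiber of
\(\cE^\perp\to\bw^3V^\vee\), and \(\cE^\perp\) is a vector bundle over
\(\Sigma\).
\end{proof}

\begin{lemma}\label{lem:span}
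Two distinct points of \(Y\) never lie in a common \(V_7\). Three
distinct points never lie in a common \(V_8\).
\end{lemma}
\begin{proof}
The lattice \(H^2(Y,\mathbb Z)\) has discriminant two, so the class of a
curve is an integral multiple of \(h/2\). Its degree is thus divisible
by eleven, and \(Y\) contains no line or conic.

If \(W_1\ne W_2\) have equations \(a_1,a_2\) in \(V_7\), then
\(a_1\wedge a_2\) divides \(\sigma|_{V_7}\). The pencil they span is
then a line in \(Y\), which is impossible.

Suppose that \(W_1,W_2,W_3\subset V_8\) are distinct. Their annihilators
\(A_i\subset V_8^\vee\) are two-dimensional and meet pairwise in zero.
Put \(N=\sum A_i\), and choose a basis \((y_j)\) of a complement. Since
\(\sigma|_{V_8}\) lies in the ideal generated by each \(A_i\),
\[
\sigma|_{V_8}=\eta+\sum_jy_j\wedge\eta_j,\qquad \eta\in\bw^3N,\quad
\eta_j\in(A_1\wedge A_2)\cap(A_1\wedge A_3)\cap(A_2\wedge A_3).
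\]
This intersection has dimension zero if \(\dim N=6\), and one if
\(\dim N=5\). In both cases \(\sigma|_{V_8}\) involves at most six
linear forms, so \(\sigma(V_2,V_8,V_8)=0\) for some \(V_2\subset V_8\).
These are \(36\) conditions on a flag variety of dimension \(28\),
contrary to Lemma~\ref{lem:linear}.

If \(\dim N=4\), write \(N=\C^2\otimes A\) and \(A_i=p_i\otimes A\). The
ideal generated by \(p\otimes A\) always contains \(\eta\). It contains
\(\eta_j\) when \(p\in\PP^1\) satisfies a quadratic equation. This
equation has three roots, so it holds identically, and \(Y\) contains a
conic.
\end{proof}

\subsection{Motives and traceless tensors}

We use contravariant Chow motives \(\fh(X)\), with
\(\CH^d(M)=\Hom(\one(-d),M)\). A \emph{Tate motive} is a direct sum of
twists of \(\one\).

\begin{theorem}[Voisin, {\cite[Theorem 2.4]{VoisinGen}}]
For a smooth hyperplane section \(F_b\subset G_3\), the cycle class map
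is injective on \(\CH^j(F_b)\) for \(j\ge12\).
\end{theorem}

By Lemma~\ref{lem:linear}, every class on \(F\) is restricted from
\(G_3\). For \(j\le11\), multiplication by the hyperplane class is
injective on \(\CH^j(G_3)\). This follows from hard Lefschetz, since
\(\CH^{11}(G_3)\) and \(\CH^{12}(G_3)\) both have dimension ten. Hence
\(\CH^*(F)\) injects into cohomology. Its intersection pairing is
nondegenerate, by the weak Lefschetz theorem and duality on \(G_3\).
Thus
\[
\fh(F)=T(-10)\oplus(\text{Tate}),\qquad \CH^*(T)=0.
\]
The motive \(T\) has weight zero and dimension \(22\). The diagonal
gives it a symmetric self-duality \(\Delta_T\in\CH^0(T\otimes T)\).

A \emph{pairing} is a class in \(\CH^0(T^{\otimes j})\) obtained from
\(\Delta_T^{\otimes j/2}\) by permuting the factors. Viewed as
morphisms, pairings compose to multiples of pairings. For \(j\le44\),
their cohomology classes form a basis of the \(O(22)\)-invariants
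\cite{Weyl}. In this range, identities between them can be checked in
cohomology.

In particular, for \(k\le8\), the projector onto traceless tensors lifts
to a projector \(\pi_k\) of \(T^{\otimes k}\). Denote its image by
\(T^{[k]}\). The projector \(\pi_k\) commutes with permutations, is
killed by contractions, and absorbs \(\pi_j\) applied to any \(j\)
factors. Also, \(1-\pi_k\) factors through copies of
\(T^{\otimes(k-2)}\). Let \(S\) be the symmetric part of \(T^{[2]}\).
We will prove, for \(k\le6\), the statement
\[
\Van{k}\qquad\CH^*(T^{[j]})=0\quad\text{for }1\le j\le k.
\]
It implies that \(\CH^*(T^{\otimes j})\) is spanned by pairings for
\(j\le k\). Let \(\cC_i\) be the category of direct summands of sums of
twists of \(\one,T,\dots,T^{\otimes i}\). If \(i<j\) and \Van{i+j}
holds, then
\begin{equation}\label{eq:hom}
\Hom(M,T^{[j]})=\Hom(T^{[j]},M)=0\qquad(M\in\cC_i),
\end{equation}
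because every relevant pairing joins two of the \(j\) factors.

For morphisms \(t_i:T(-j_i)\to\fh(X)\), let \(t_1\cdots t_n\) be their
intersection product, defined on a twist of \(T^{\otimes n}\). By
self-duality, \(\int_Xt_1\cdots t_n\) is a class in
\(\CH^*(T^{\otimes n})\).

We say that a \(\kk\)-variety \(X\), possibly singular or not proper,
has \emph{level \(\le i\)} if there are a smooth projective \(X'\) with
\(\fh(X')\in\cC_i\) and a cycle on \(X'\times X\) such that the induced map
\[
\CH_*(X'\times M)\longrightarrow\CH_*(X\times M)
\]
is surjective for every smooth projective \(M\). The property passes to
open subsets, to images of proper surjective maps, and to Grassmann
bundles. By localization, it holds for \(X\) if it holds for all strata
of a stratification. If \(X\) is smooth and projective, taking \(M=X\)
shows that it is equivalent to \(\fh(X)\in\cC_i\).

We also use Cayley's trick \cite[Theorem 3.1]{Jiang}. In
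Lemma~\ref{lem:linear}, let \(\Sigma\) be a flag variety, and let
\(X_\cE\) be the hypersurface \(\sigma(w)=0\) in the bundle \(\PP(\cE)\)
of lines. Then
\begin{equation}\label{eq:cayley}
\fh(X_\cE)=\fh(\Sigma(\sigma))(1-r)\oplus
\bigoplus_{i=0}^{r-2}\fh(\Sigma)(-i).
\end{equation}
The inclusions and projections are correspondences over \(\Sigma\), and
they commute with multiplication by classes from \(\Sigma\).

\subsection{The Peskine variety}

The following varieties, and the relations between their Hodge
structures and motives, are studied in \cite{BFM,BS,LaterveerS6}.

Let \(H\) be the hyperplane class of \(\PP(V)\). For \(v\in\PP(V)\), let
\(\omega_v\) be the form \(\sigma(v,-,-)\) on \(V/v\). It is a generic
section of a globally generated bundle. So it has rank eight, except
along a smooth sixfold \(P\), where it has rank six. This is the
\emph{Peskine variety}. As a set, it is cut out by Pfaffians of degree
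four. Put
\[
D=\{V_2\mid\sigma(V_2,V_2,V)=0\},\qquad
\widetilde D=\{(v,V_2)\mid V_2/v\subset\Ker\omega_v\}.
\]
Then \(D\) is smooth of dimension eight, and \(\pi:\widetilde D\to D\)
is a \(\PP^1\)-bundle. Near \(P\), the form \(\omega\) is the sum of a
nondegenerate form and a skew \(3\times3\) matrix whose entries are
local equations of \(P\). Hence \(\widetilde D\to\PP(V)\) is the blow-up
of \(P\).

Let \(\cK\) be the universal subbundle on \(F\). Consider its flag
bundles \(C'=\{V_2\subset K\}\) and \(C=\{v\in V_2\subset K\}\). They
are the hypersurfaces \(X_\cE\) for the rank-eight bundle
\(\cE=\bw^2V_2\wedge V\). Formula \eqref{eq:cayley} and the blow-up
formula give
\begin{equation}\label{eq:peskine}
\begin{aligned}
\fh(C')&=\fh(D)(-7)\oplus(\text{Tate}),\\
\fh(C)&=\fh(P)(-8)\oplus\fh(P)(-9)\oplus(\text{Tate}).
\end{aligned}
\end{equation}
The second decomposition is given by correspondences over \(\PP(V)\) and
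commutes with \(H\). In particular, \(D\) and \(P\) have level \(\le1\).

\begin{lemma}\label{lem:ambient}
Multiplication by a class of positive codimension on \(\fh(F)\) factors
through a Tate motive.
\end{lemma}
\begin{proof}
For \(i:P\hookrightarrow\PP(V)\), we have \(i^*i_*=\deg(P)H^3\). By
\eqref{eq:peskine}, multiplication by \(H^3\) on \(\fh(C)\) therefore
factors through a Tate motive. The same is then true on
\(\fh(\PP(\cK))\). For \(p:\PP(\cK)\to F\) and \(j\ge1\), the operator
\(p_*H^{j+2}p^*\) is multiplication by the \(j\)-th Segre class of
\(\cK\). These classes generate \(\CH^*(F)\).
\end{proof}

\section{Chow relations on powers of the hyperplane section}
\label{sec:relations}

\subsection{Dependent configurations}

Call \((K_1,\dots,K_k)\in G_3^k\) \emph{dependent} if \(\sum x_i=0\) for
some nonzero vectors \(x_i\in\bw^3K_i\). Stratify \(G_3^k\) by the
dimensions of all partial sums of the \(K_i\) and of the lines
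\(\bw^3K_i\). On a stratum \(\Sigma\), Lemma~\ref{lem:linear} applies to
\(\cE=\sum\bw^3K_i\), and \(\Sigma(\sigma)=\Sigma\cap F^k\).

\begin{lemma}\label{lem:generation}
Let \(M\) be a direct summand of \(T^{\otimes k}\), and let
\(\Omega\subset G_3^k\) be open. Suppose that the projection
\(\CH^*(F^k)\to\CH^*(M)\) kills the cycles supported outside \(\Omega\).
For each dependent stratum \(\Sigma\) of \(\Omega\), choose classes on
the closure of \(\Sigma(\sigma)\) whose restrictions span
\(\CH_*(\Sigma(\sigma))\). Then their projections span \(\CH^*(M)\).
\end{lemma}
\begin{proof}
Let \(\Sigma\) be a stratum which is not dependent. After renumbering,
\(\bw^3K_k\) is not in the span of the other lines. Given a subvariety
\(\Gamma\subset\Sigma\), impose the first \(k-1\) equations, take the
closure in \(F^{k-1}\times G_3\), and intersect with the divisor
\(F^k\). The resulting class is supported over \(\overline\Sigma\) and
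restricts to \([\Gamma(\sigma)]\). It projects to zero in \(M\), since
\(\fh(G_3)\) is a Tate motive. The assertion now follows from
Lemma~\ref{lem:linear} and localization.
\end{proof}

For \(k=2\), the only dependent stratum is the diagonal. By
Lemma~\ref{lem:ambient}, only its fundamental class contributes. Thus
\(\CH^*(T\otimes T)=\Q\Delta_T\), and \Van{2} holds.

\subsection{Relations from the Peskine variety}

By \Van{2}, every object of \(\cC_1\) is a sum of twists of \(\one\) and
\(T\). Comparing multiplicities in \eqref{eq:peskine} gives
\begin{align*}
\fh(D)&=T(-3)\oplus T(-4)\oplus T(-5)\oplus(\text{Tate}),\\
\fh(P)&=T(-2)\oplus T(-3)\oplus T(-4)\oplus(\text{Tate}).
\end{align*}
Let \(u:T(-3)\to\fh(D)\) and \(\theta:T(-2)\to\fh(P)\) be the
inclusions. By hard Lefschetz, every morphism from a twist of \(T\) to
\(\fh(D)\) has the form \(cu\) with \(c\in\CH^*(D)\). Every such
morphism to \(\fh(P)\) is a multiple of \(\theta\), \(H\theta\), or
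\(H^2\theta\).

\begin{lemma}
Statement \Van{3} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bound}, a dependent triple lies in a \(V_4\). The
equations of its members in \(V_4\) are linearly dependent, so they
contain a common \(V_2\). Thus \(\CH^*(T^{\otimes3})\) is spanned by
images of cycles on \(C'\times_{G_2}C'\times_{G_2}C'\).

This variety is cut out by three divisors in
\(\{V_2\subset K_1,K_2,K_3\}\subset G_2\times G_3^3\). Over
\(G_2\setminus D\), it is a product of \(\PP^6\)-bundles. Hence, modulo
refined intersections of ambient classes with the three divisors, its
cycles are supported over \(D\). Those refined intersections push
forward to classes restricted from \(G_3^3\), which project to zero.
Over \(D\), we have a product of \(\PP^7\)-bundles. It follows that
\(\CH^*(T^{\otimes3})\) is spanned by the classes \(\int_Dcu^3\) with
\(c\in\CH^*(D)\).

Let \(e:E\hookrightarrow\widetilde D\) be the exceptional divisor, with
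projection \(p:E\to P\). The space \(\Hom(T(-3),\fh(\widetilde D))\) is
one-dimensional, so we may scale \(u\) to get \(\pi^*u=e_*p^*\theta\).
Put \(c'=p_*e^*(E^2\pi^*c)\). Then
\begin{equation}\label{eq:cubic}
\int_Dcu^3=\int_{\widetilde D}H\pi^*(cu^3)=\int_PHc'\theta^3,\qquad
0=\int_{\widetilde D}\pi^*(cu^3)=\int_Pc'\theta^3.
\end{equation}

We have \(E=\PP(\cN)\), where \(\cN=\Ker\omega|_P\). The quotient of
\(V/v\) by \(\cN\) has rank six and is symplectic with values in
\(\cO(1)\). Hence \(c_1(\cN)=H-3H=-2H\). Put \(\xi=-c_1(V_2/v)\). The
Pfaffian section \(\omega^4\) of \((V/v)\otimes\cO(3)\) gives
\(E=3H-\xi\). Since \(p_*\xi^2=1\) and \(p_*\xi^3=2H\), we obtain
\[
p_*(E^2)=1,\qquad p_*(E^2\xi)=-4H.
\]
The Chern classes of \(V_2^\vee\) pull back to \(H+\xi\) and \(H\xi\).
For these two choices of \(c\), we find \(c'=-3H\) and \(c'=-4H^2\). The
second identity in \eqref{eq:cubic} therefore gives
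\(\int_PH\theta^3=\int_PH^2\theta^3=0\). For homogeneous \(c\), the
morphism \(Hc'\theta\) is a multiple of \(H\theta\) or \(H^2\theta\).
The first identity now shows that \(\int_Dcu^3=0\).
\end{proof}

\begin{lemma}\label{lem:meeting}
The projection \(\CH^*(F^k)\to\CH^*(T^{[k]})\) kills every cycle
supported on \(\{K_i\cap K_j\ne0\}\), for \(i\ne j\). Statement \Van{4}
holds.
\end{lemma}
\begin{proof}
The locus \(\{K\cap K'\ne0\}\subset F^2\) is the image of
\(C\times_{\PP(V)}C\). Stratify the latter by the rank of \(\omega_v\),
and by whether each of \(V_2/v\) and \(V_2'/v\) lies in its kernel. Each
stratum is obtained from \(\PP(V)\) or \(P\) by repeatedly taking
projective bundles and open subsets. So the locus has level \(\le1\).
The first assertion follows from \eqref{eq:hom} with \((i,j)=(1,2)\),
since \(\pi_k\) absorbs \(\pi_2\).

By Lemma~\ref{lem:config}(a), four pairwise disjoint subspaces are never
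dependent. Lemma~\ref{lem:generation} gives \Van{4}.
\end{proof}

\subsection{The motive of the fourfold}

Let \(\tau:T(-1)\to\fh(Y)\) be induced by the correspondence
\(\{K\subset W\}\).

\begin{lemma}\label{lem:support}
There is a decomposition
\begin{equation}\label{eq:motive}
\fh(Y)=S(-2)\oplus T(-1)\oplus T(-2)\oplus T(-3)\oplus(\textup{Tate}),
\end{equation}
in which \(\tau^2\) and \(\tau\) embed the first two summands.

Let \(z\) be a cycle on \(F^k\), and let \(2a\le k\). Suppose that a
closed set \(\Theta\subset G_6^a\) contains
\((K_1+K_2,\dots,K_{2a-1}+K_{2a})\) for every point of the support of
\(z\) at which these sums are direct. Then the projection of \(z\) to
\(S^{\otimes a}\otimes T^{\otimes(k-2a)}\) is also the projection of a
cycle on \((\Theta\cap Y^a)\times F^{k-2a}\).
\end{lemma}
\begin{proof}
Let \(X=\{(W,[w])\mid W\in G_6,\ w\in\bw^3W,\ \sigma(w)=0\}\). By
\eqref{eq:cayley}, \(\fh(Y)(-19)\) is a summand of \(\fh(X)\). We use
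the classical description of trivectors in six variables. The open orbit
consists of the sums \(x+x'\), where \(x\in\bw^3K\) and \(x'\in\bw^3K'\)
are nonzero and \(W=K\oplus K'\). The two summands are unique up to
order. The complement is the union of the spaces \(\bw^2K\wedge W\).
Write \(X=X^\circ\sqcup\partial X\) accordingly.

We claim that \(\partial X\) has level \(\le1\). It is the image of the
hypersurface \(\sigma(w)=0\) in \(\PP(\bw^2K\wedge W)\). This
hypersurface is a projective bundle over
\(J=\{K\subset W\mid\sigma(K,K,W)=0\}\), and also over the complement of
\(J\) in the flag variety. In turn, \(J\to F\) is a Grassmann bundle
over each locus where \(\sigma:\bw^2K\to V^\vee\) has constant rank.
The locus of rank \(\le2\) is the image of the bundle \(\PP(V/V_2)\)
over \(D\). The locus of rank \(\le1\) is the image of the bundle
\(\Gr(2,\cN)\) over \(P\). Rank zero does not occur, since \(F\) is
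smooth. This proves the claim.

Ordering \(x\) and \(x'\) gives an \'etale double cover of \(X^\circ\).
Let \(N\) be its closed subset where \(\sigma(x)=\sigma(x')=0\). It is a
\(\mathbb G_m\)-bundle over \(\{K\cap K'=0\}\subset F^2\), and its
complement is isomorphic to an open subset of \(G_3^2\). Hence \(X\) has
level \(\le2\), and \(\fh(Y)\in\cC_2\).

By \Van{4}, every object of \(\cC_2\) is a sum of twists of \(\one\),
\(T\), \(\bw^2T\), and \(S\). Their dimensions are \(1,22,231,252\). We
have \(b_2(Y)=23\), \(b_4(Y)=276\), \(h^{2,0}=h^{4,0}=1\), and
\(h^{3,1}=21\). These numbers force \eqref{eq:motive}. The morphisms
\(\tau\) and \(\tau^2|_S\) are nonzero in cohomology, so they embed the
stated summands.

Choose a smooth compactification \(\overline N\) of \(N\) with morphisms
\(r:\overline N\to F^2\) and \(s:\overline N\to X\). Since
\(N\to X^\circ\) is proper, \(s^{-1}(X^\circ)=N\). Let \(\psi\) be
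\(s_*r^*\) followed by the projections to \(\fh(Y)\) and \(S\). For
every smooth projective \(M\), the above stratification shows that
\(\CH^*(X\times M)\) is spanned by the image of \(s_*r^*\) and by classes
coming from \(\cC_1\). The latter project to zero in \(S\otimes\fh(M)\)
by \eqref{eq:hom}. Hence \(\psi\ne0\). By \Van{4}, \(\psi\) is a nonzero
multiple of the standard projection \(\fh(F^2)\to S(-20)\).

Apply \(s_*r^*\) to each of the first \(a\) pairs of factors of \(z\).
On \((X^\circ)^a\times F^{k-2a}\), the result is supported over
\(\Theta\). Its other components lie in \(\partial X\) in some factor,
so they project to zero. Finally, the projection from \(\fh(X)\) to
\(\fh(Y)(-19)\) is a correspondence over \(G_6\), and preserves the
condition of being supported over \(\Theta\).
\end{proof}

\subsection{A relation from triangles}

In \(G_6^2\), the stratum \(\dim(W_1\cap W_2)=a\) has dimension
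\(48-a(a-2)\). On it, \(\bw^3W_1+\bw^3W_2\) has dimension
\(40-\binom a3\). By Lemma~\ref{lem:linear}, the corresponding stratum
of \(Y^2\) is empty or has dimension \(8,6,4\) for \(a=2,3,4\). It is
empty for \(a=5\).

Let \(I\subset Y^2\) be the closure of the stratum \(a=3\). Then
\(\CH^2(Y^2)\) is spanned by \([I]\) and classes from \(G_6^2\). It
contains \(L=(\tau\otimes\tau)\Delta_T\), which is not a sum of external
products. Hence \(I\) is nonempty, and
\begin{equation}\label{eq:incidence}
[I]=\lambda L+c\times1+1\times c+\nu\,h\times h,
\qquad\lambda\ne0,\quad c\in\CH^2(Y).
\end{equation}

A \emph{triangle} is a triple of points of \(Y\) of the form
\(W_1=K_2\oplus K_3\), \(W_2=K_1\oplus K_3\), \(W_3=K_1\oplus K_2\),
where the \(K_i\in G_3\) span a \(V_9\). The condition on \(\sigma\) is
that \(\sigma|_{V_9}\in K_1^\vee\otimes K_2^\vee\otimes K_3^\vee\). Let
\(Z\subset Y^3\) be the closure of the set of triangles. This variety,
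and the fact that \(\sum[\Gr(3,W_i)]\) is constant on it, are due to
Bazhov \cite{Bazhov}; see also \cite{VoisinTri}. We include a proof of
the form we need.

\begin{lemma}\label{lem:triangle}
The projection \(Z\to I\) is birational, and
\(\sum_{i=1}^3\mathrm{pr}_i^*\tau\cdot[Z]=0\).
\end{lemma}
\begin{proof}
Take the generic point \((W_1,W_2)\) of \(I\). Put \(K_3=W_1\cap W_2\),
and choose complements \(K_2\subset W_1\) and \(K_1\subset W_2\). A third
vertex is the sum of the graphs of two maps \(f_i:K_i\to K_3\). The
condition \(\sigma|_{W_3}=0\) consists of nine affine-linear equations
for each \(f_i\). The linear part of the first system is
\begin{equation}\label{eq:linear-part}
f\longmapsto\sigma(fk,k',l)+\sigma(k,fk',l),\qquad k,k'\in K_1,\ l\in K_2.
\end{equation}
If the \(K_1^\vee\otimes K_2^\vee\otimes K_3^\vee\)-component of
\(\sigma\) is the determinant on \(\C^3\), this is the action of
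\(\mathfrak{gl}_3\) on \(\bw^2\C^3\), hence an isomorphism. It is
therefore an isomorphism for a generic component. The same holds for
the second system, so the third vertex exists and is unique. Since \(Z\)
is irreducible by Lemma~\ref{lem:linear}, the first assertion follows.

Now work over the function field of \(Z\). For \(U\in\Gr(3,W_2)\), the
restriction of \(\sigma\) to \(U\oplus K_2\) is a section \(s\) of the
rank-nine bundle \(\cB=\bw^2U^\vee\otimes K_2^\vee\). Its zeros are the
common isotropic subspaces of three skew forms on \(W_2\). For three
general forms, the zero scheme is reduced of degree
\(\int c_3(\bw^2U^\vee)^3=2\). By \eqref{eq:linear-part}, \(K_1\) and
\(K_3\) are nondegenerate zeros of \(s\), and they are complementary.
Such a pair of zeros persists under any small deformation of the forms.
Thus our three forms are general up to the action of
\(\mathrm{GL}(W_2)\), and \(s\) has no other zero.

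Pull \(s\) back to \(X=\{(U,K)\mid K\in\Gr(3,U\oplus K_2)\}\). The
component of \(\bw^3K\) in \(\bw^2U\otimes K_2\) is a section \(\chi\)
of \(\cB^\vee(1)\). The preimage of \(F\) in \(X\) is the divisor
\(\langle s,\chi\rangle=0\). The zero scheme of \(\chi\) is the disjoint
union of the reduced subvariety \(\{K=U\}\) and a subscheme on which
\(\dim(K\cap K_2)\ge2\). The latter has eight-dimensional image in
\(G_3\).

Let \(Q\subset\cB\oplus\cB^\vee(1)\) be the quadric cone where the
evaluation vanishes. The two summands are complementary maximal
isotropic subbundles of odd rank, so they belong to opposite rulings. On
the associated quadric bundle, the sum of their classes is therefore a
polynomial in the hyperplane class with coefficients from \(X\). The
zero section has codimension seventeen in \(Q\). Hence
\([\cB]+[\cB^\vee(1)]=\gamma\cap[Q]\) for some \(\gamma\in\CH^8(X)\).
Take the refined pullback by \((s,\chi)\) and push forward to \(F\). We
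find that
\[
[\Gr(3,W_1)]+[\Gr(3,W_2)]+[\Gr(3,W_3)]\in\CH_9(F)
\]
is restricted from \(G_3\).

So, on a resolution \(\widetilde Z\), the class
\(\sum\mathrm{pr}_i^*\tau\in\CH^1(\fh(\widetilde Z)\otimes T)\) vanishes
at the generic point. It then comes from groups
\(\CH^0(\fh(Z')\otimes T)\), where \(Z'\) resolves a prime divisor. Such
a group is the image of
\(\CH^1(Z'\times Y)=\CH^1(Z')\oplus\Q h\) under the projection from
\(\fh(Y)\) to \(T(-1)\). Hence it is zero.
\end{proof}

\begin{lemma}
Statement \Van{5} holds.
\end{lemma}
\begin{proof}
Put \(f=\int_Y\tau^5\in\CH^1(T^{\otimes5})\). This class is symmetric
and homologically trivial. It is traceless by \Van{3}. We first show
that it spans \(\CH^*(T^{[5]})\).

By Lemma~\ref{lem:meeting}, we may restrict to pairwise disjoint
configurations. By Lemma~\ref{lem:config}(b), there is then one
dependent stratum \(\Sigma\), on which \(K_i=p_i\otimes K_1\).
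Normalizing \(p_1,p_2,p_3\) identifies \(\Sigma\) with the product of an
open subset of the bundle \(\Hom(K_1,V)\) over \(G_3\) and an open
subset of \(\mathbb A^2\). Its Chow ring is thus generated by the Chern
classes of \(K_1\). By Lemmas~\ref{lem:ambient} and
\ref{lem:generation}, \(\CH^*(T^{[5]})\) is spanned by the projection
\(z\) of the closure of \(\Sigma(\sigma)\).

Since \(\dim\Sigma(\sigma)=51+2-4=49\), we have \(z\in\CH^1(T^{[5]})\).
The class \(z\) is symmetric, so it lies in \(S\otimes S\otimes T\). On
\(\Sigma\) we have \(K_1+K_2=K_3+K_4\). By Lemma~\ref{lem:support},
\(z\) is the projection of a class on \(\Delta_Y\times F\). Its
\(T\)-component lies in \(\CH^1(\fh(Y)\otimes T)=\Q\tau\). Hence
\(z\in\Q f\).

It remains to prove \(f=0\). By \Van{2}, \(\int_Yh^2\tau^2\) is a
multiple of the self-duality of \(T\). We may therefore rescale the
latter to be the Beauville--Bogomolov form \(g\). We label factors \(T\)
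by abstract indices, and contract repeated indices. By \Van{4}, the
Fujiki relation lifts to
\[
\int_Y\tau_i\tau_j\tau_k\tau_l=g_{ij}g_{kl}+g_{ik}g_{jl}+g_{il}g_{jk}.
\]

Each of the following identities has three further factors \(T\), which
we restrict to the symmetric part of \(T^{[3]}\). Write \(\alpha\) for
\(\tau\) applied to one of these. A term in which two of them are paired
vanishes. Put \(f_{ij}=\int_Y\alpha^3\tau_i\tau_j\). By \eqref{eq:hom}
with \((i,j)=(1,3)\), the morphism \(\alpha^3\) takes values in
\(S(-2)\). The Fujiki relation then gives
\[
2\alpha^3=f_{ij}\tau_i\tau_j.
\]
Pull this back by \(\mathrm{pr}_3\), multiply by \([Z]\), and push
forward to \(Y^2\). By Lemma~\ref{lem:triangle},
\[
[I]\cdot\bigl(2\,\alpha^3\times1+3\,\alpha^2\times\alpha
+3\,\alpha\times\alpha^2+2\,(1\times\alpha^3)
+f_{ij}\,\tau_i\times\tau_j\bigr)=0.
\]
Put \(I^*(y)=\mathrm{pr}_{1*}([I]\cdot\mathrm{pr}_2^*y)\). For every
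\(y\), we obtain
\begin{equation}\label{eq:relation}
2\alpha^3I^*(y)+3\alpha^2I^*(\alpha y)+3\alpha I^*(\alpha^2y)
+2I^*(\alpha^3y)+f_{ij}\tau_iI^*(\tau_jy)=0.
\end{equation}

With \(c\) as in \eqref{eq:incidence}, write
\(\int_Yc\,\tau_i\tau_j=\mu g_{ij}\). Take \(y=\tau_k\) in
\eqref{eq:relation} and pass to cohomology, where \(f\) and \(\alpha^3\)
vanish. This gives \(3(\mu+2\lambda)\,g(\alpha,\tau_k)\alpha^2=0\), so
\(\mu=-2\lambda\).

Next take \(y=\tau_k\tau_k\in\CH^2(Y)\). By \eqref{eq:incidence} and the
Fujiki relation,
\[
I^*(y)=22\mu=-44\lambda,\qquad I^*(\tau_jy)=24\lambda\tau_j.
\]
Since \(I^*\) factors through \(\cC_1\), formula \eqref{eq:hom} gives
\(I^*(\alpha^2y)=I^*(\alpha^3y)=0\). Thus \eqref{eq:relation} becomes
\[
(-88+72+48)\lambda\alpha^3=32\lambda\alpha^3=0.
\]
Hence \(\alpha^3=0\), and \(f=0\).
\end{proof}

\subsection{Five subspaces meeting a line}

We say that a line \(\PP(V_2)\) \emph{meets} \(K\) if \(V_2\cap K\ne0\).

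\begin{lemma}\label{lem:five}
The projection \(\CH^*(F^k)\to\CH^*(T^{[k]})\) kills every cycle
supported where five of the \(K_i\) meet a common line. Statement
\Van{6} holds.
\end{lemma}
\begin{proof}
We first describe the lines in \(P\); compare \cite{BS}. A line
\(\PP(V_2)\subset P\) gives a pencil of skew forms of constant rank six
on \(V\). Its Kronecker normal form has four blocks of sizes
\(2e_i+1\), with \(\sum e_i=3\). The kernels of the forms therefore span
a common isotropic subspace of dimension \(\sum(e_i+1)=7\), which
contains \(V_2\). So all lines in \(P\) come from
\[
\Lambda=\{V_2\subset V_7\mid\sigma(V_2,V_7,V_7)=0\}.
\]
Conversely, each point of \(\Lambda\) gives a line in \(P\). By
Lemma~\ref{lem:linear}, \(\Lambda\) is smooth of dimension \(31-25=6\).

On \(\Lambda\), we may view \(\sigma|_{V_7}\) as a bivector of the
five-dimensional space \(V_7/V_2\). It has rank four, since \(Y\)
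contains no line. Its support is \(W/V_2\) for a point \(W\in Y\). This
defines \(q:\Lambda\to Y\). The map is surjective: given \(W\), choose
\(v\notin W\) such that \(\sigma(v,-,-)|_W\) is degenerate, take \(V_2\)
in its kernel, and put \(V_7=W+\langle v\rangle\).

The space \(V_2\wedge\bw^2V_7\) contains \(\bw^3K\) exactly when
\(K\subset V_7\) and \(K\cap V_2\ne0\). This defines an irreducible
subvariety of \(\Lambda\times F\) of dimension \(6+9\), hence of
codimension eleven. On its complement, all classes are ambient by
Lemma~\ref{lem:linear}. So \(\Hom(T(-1),\fh(\Lambda))\) has dimension at
most one, and is spanned by \(q^*\tau\).

Write the pullback of \(\theta\) to \(\PP_\Lambda(V_2)\) as \(Ha+b\),
where \(a:T(-1)\to\fh(\Lambda)\) and \(b:T(-2)\to\fh(\Lambda)\). Then
\(a\) is a multiple of \(q^*\tau\). By \Van{5} and \eqref{eq:hom},
\(aaa\) vanishes on \(T^{[3]}\). Also, \(\theta^2\) vanishes on
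\(T^{[2]}\), because \(\fh(P)\in\cC_1\). With \(c_i=c_i(V_2^\vee)\), this
means that
\[
ab+ba=-c_1aa,\qquad bb=c_2aa\qquad\text{on }T^{[2]}.
\]
On \(T^{[3]}\), any two of \(baa,aba,aab\) therefore have sum zero, so
all three vanish. The second identity then shows that every product of
three factors \(a,b\) vanishes on \(T^{[3]}\).

Now suppose that \(K_1,\dots,K_5\) meet a line on the support of a
cycle. Lift it to a cycle on \(C^5\times F^{k-5}\) on whose support
\(v_1,\dots,v_5\) are collinear. In each of the five factors, the
projection to \(T\) factors through the two copies of \(\fh(P)\) in
\eqref{eq:peskine}. These are obtained by correspondences over
\(\PP(V)\). It therefore suffices to treat cycles on
\(P^5\times F^{k-5}\) supported on collinear points, with arbitrary
morphisms from each \(\fh(P)\) to a twist of \(T\).

Cycles supported on a diagonal \(v_i=v_j\) are killed by
\eqref{eq:hom}. If the five points are distinct, their line lies in
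\(P\), since \(P\) is cut out by quartics. Such cycles come from the
fifth fiber power of \(\PP_\Lambda(V_2)\) over \(\Lambda\). There, every
product of five morphisms \(\mathrm{pr}_i^*(H^{j_i}\theta)\) vanishes on
\(T^{[5]}\), by the previous paragraph. By duality, these cycles are
killed too.

Finally, \Van{6} follows from Lemmas~\ref{lem:generation},
\ref{lem:meeting}, and \ref{lem:config}(c).
\end{proof}

\section{The Chow ring of the fourth power}\label{sec:main}

\begin{lemma}\label{lem:quadruples}
The quadruples of distinct points of \(Y\) contained in a common \(V_9\)
form a set of dimension at most six.
\end{lemma}
\begin{proof}
We first count triples. By Lemma~\ref{lem:span}, any three of the points
span \(V_9\). A space with three subspaces is a direct sum of
one-dimensional pieces and of planes with three distinct lines. For
\((V_9;W_1,W_2,W_3)\), let \(p\) be the number of planes. Let \(s_i\) be
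the number of one-dimensional pieces lying only in \(W_i\), and let
\(e=\dim(W_1\cap W_2\cap W_3)\). Put \(s=\sum s_i\). Counting dimensions
gives \(e=s+p\) and \(\dim(W_j\cap W_k)=3+s_i\) for
\(\{i,j,k\}=\{1,2,3\}\). By Lemma~\ref{lem:span}, \(s_i\le1\).

This stratum has codimension \(4s+ep\) in \(\Gr(6,V_9)^3\). Indeed, each
pair of annihilators that meet imposes four conditions. The sum of the
annihilators, glued along these intersections, then maps to
\(V_9^\vee\) with kernel of dimension \(p\) and cokernel of dimension
\(e\). This imposes \(ep\) more. Decomposing \(\bw^3V_9\) according to
the pieces gives
\[
\dim\sum_i\bw^3W_i=60-\sum_i\binom{3+s_i}3+\binom e3-p\binom e2.
\]
The last term counts the relations given by one plane and two common
vectors. By Lemma~\ref{lem:linear}, the corresponding triples in \(Y^3\)
form a set of dimension at most
\[
6-s-ep+p\binom e2-\binom e3.
\]
For \(e=0,1,2,3,4\), this equals \(6,\ 5,\ 4,\ 5-s,\ 1\). Here \(e=4\)
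forces \(s=3\).

The stratum \(e=0\) consists of the triangles. By
Lemma~\ref{lem:triangle}, each vertex of a general triangle is isolated
in \(Y\cap\Gr(6,V_9)\). So the triples containing a nonisolated point
form a set of dimension at most five. In particular,
\(\dim(Y\cap\Gr(6,V_9))\le1\) for every \(V_9\).

If a quadruple contains an isolated point, forgetting that point is a
quasi-finite map to the set of triples. The other quadruples form a set
of dimension at most \(5+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about \(F^k\) follows from \Van{6}. By \eqref{eq:motive},
for \(m\le4\) the motive \(\fh(Y^m)\) is a sum of twists of motives
\(S^{\otimes a}\otimes T^{\otimes a'}\) with \(a+a'\le4\). We show that
their Chow groups consist of linear combinations of pairings. This
proves the theorem, since pairings are independent in cohomology.

Put \(k=2a+a'\). For \(k\le6\), use \Van{6}. The remaining cases are
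\((a,k)=(3,7)\) and \((4,8)\). The image of \(1-\pi_k\) is again covered
by \Van{6}. It remains to prove that
\[
\CH^*(M)=0,\qquad M=\pi_k(S^{\otimes a}\otimes T^{\otimes a'}).
\]

Every cycle on \(Y^a\times F^{a'}\) supported on a diagonal \(W_i=W_j\)
projects to zero in \(M\). This follows from \eqref{eq:hom} with
\((i,j)=(2,4)\). By Lemmas~\ref{lem:support} and \ref{lem:span}, every
cycle on \(F^k\) supported on \(\{\dim\sum K_i\le8\}\) therefore
projects to zero.

Let \(\Omega\subset G_3^k\) be the open set where the \(K_i\) are
pairwise disjoint and no five meet a line. By Lemmas~\ref{lem:meeting}
and \ref{lem:five}, we may apply Lemma~\ref{lem:generation} to
\(\Omega\). For \(k=7\), every dependent stratum has
\(\dim\sum K_i\le8\), by Lemma~\ref{lem:config}(a). This settles that
case.

For \(k=8\), only the strata of Lemma~\ref{lem:config}(d) remain.
Normalize four of the points \(p_i\), no three of them collinear. Each
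stratum then becomes an open subset of the product of the bundle
\(\Hom(K_1,V)^{\oplus2}\) over \(G_3\) with an affine space. This affine
space has dimension five for a smooth conic, as
\(M_{0,8}\subset\mathbb A^5\), and dimension four for two lines. By
Lemma~\ref{lem:ambient}, only the fundamental classes contribute.

In the case of two lines, we show that the projection to \(T^{[8]}\)
itself is zero. For this we may renumber so that \(p_1,\dots,p_4\) lie
on the first line. The class is then invariant under the transpositions
\((12),(34),(56),(78)\), so its projection to \(T^{[8]}\) lies in \(M\).
Since \(K_1+K_2=K_3+K_4\), Lemma~\ref{lem:support} shows that it comes
from a diagonal. Hence it vanishes.

In the case of a smooth conic, \(\Sigma(\sigma)\) has dimension
\(81+5-7=79\), and so gives a class in \(\CH^1(M)\). By
Lemma~\ref{lem:support}, this class is the projection of a cycle on
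\(Y^4\) supported on quadruples contained in a \(V_9\). As \(M(-8)\) is
a summand of \(\fh(Y^4)\), the cycle has codimension nine, that is,
dimension seven. By Lemma~\ref{lem:quadruples}, it is supported on the
diagonals. Hence its projection vanishes as well.
\end{proof}

\section{Beauville--Voisin relations and finite-dimensionality}
\label{sec:applications}

We now work over \(\C\), and fix \(b\in B\).

\begin{proof}[Proof of Theorem~\ref{thm:divisors}]
Specialize \eqref{eq:motive} to \(Y_b\). By the proof of
Theorem~\ref{thm:main}, every generically defined class on \(Y_b^j\),
for \(j\le4\), is given by pairings on the specialized motive \(T_b\).
This applies in particular to the small diagonal, which defines the
intersection product.

The group \(\CH^1(Y_b)\) injects into cohomology, so the primitive
divisor classes lie in \(\CH^0(T_b)\). The form on them is negative
definite. They therefore split off orthogonally:
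\[
T_b=\one^{\oplus(22-t)}\oplus T_{\mathrm{tr}},\qquad
\dim T_{\mathrm{tr}}=t.
\]
Thus \(\fh(Y_b^m)\) is a summand of a sum of twists of
\(T_{\mathrm{tr}}^{\otimes j}\) with \(j\le2m\). Pairings compose to
multiples of pairings. Hence every component of every class in
\(R^*(Y_b^m)\) is a linear combination of pairings on
\(T_{\mathrm{tr}}\).

By the second fundamental theorem for \(O(t)\) \cite{Weyl}, these
pairings are independent in cohomology for \(j\le2t\). This proves
injectivity for \(m\le t\). For arbitrary \(j\), their relations are
generated by the antisymmetrizer
\[
\kappa=\sum_{g\in\mathfrak S_{t+1}}\operatorname{sgn}(g)
\prod_{i=1}^{t+1}(\Delta_{T_{\mathrm{tr}}})_{i,\,t+1+g(i)}.
\]
The class \(\kappa\) vanishes in the Chow group exactly when
\(\bw^{t+1}T_{\mathrm{tr}}=0\). This is equivalent to the
finite-dimensionality of \(\fh(Y_b)\), by \eqref{eq:motive} and because
a finite-dimensional motive without cohomology is zero \cite{Kimura}.
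Finite-dimensionality thus gives injectivity for all \(m\).

Conversely, suppose injectivity holds for \(m=t+1\). Let \(L_{ij}\) be
the pullback of \((\tau\otimes\tau)\Delta_{T_{\mathrm{tr}}}\) by
\((\mathrm{pr}_i,\mathrm{pr}_j)\). The Gram determinant
\(\det(L_{ij})\in R^*(Y_b^{t+1})\) is homologically trivial, hence zero.
The morphism \(\tau^2:\Sym^2T_b(-2)\to\fh(Y_b)\) is split injective, by
the Fujiki relation. So the symmetrization of \(\kappa\) in the pairs
\((i,t+1+i)\) vanishes. In the formal span of the pairings, this
symmetrization is nonzero, and the translates of \(\kappa\) span the
irreducible \(\mathfrak S_{2t+2}\)-module of shape \((2^{t+1})\). Hence
\(\kappa=0\). This proves (2).

To finish (1), it suffices to check that \(\fh(Y_b)\) is
finite-dimensional when \(t\le3\). The algebraic part of the
Markman--Mukai lattice is then even and indefinite of rank at least
\(21\). Its discriminant group has at most three generators, so it
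contains a hyperbolic plane \cite[Corollary 1.13.5]{Nikulin}. By
\cite[Proposition 4]{Addington}, \(Y_b\) is birational to a moduli space
of stable sheaves on a K3 surface. This surface has Picard number
\(22-t\ge19\), so its motive is finite-dimensional \cite{Pedrini}. The
same holds for the moduli space \cite{Bulles}, and birational
hyperk\"ahler varieties have isomorphic motives \cite{Riess}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bv}]
The Chern classes of \(Y_b\) are generically defined, so
Conjecture~\ref{conj:bv} follows from Theorem~\ref{thm:divisors} with
\(m=1\). The decompositions of \(\fh(Y)\) and \(\fh(F)\) specialize to
generically defined Chow--K\"unneth projectors \(p^i\). Let \(\delta\)
be the small diagonal. For \(k\ne i+j\), the class
\(p^k\circ\delta\circ(p^i\otimes p^j)\) on the cube is generically
defined and homologically trivial. It vanishes by
Theorem~\ref{thm:main}, which is the required multiplicativity.
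\end{proof}

\appendix
\section{Relations among decomposable trivectors}

Call a relation \(\sum x_i=0\) \emph{irreducible} if no nonempty proper
subsum vanishes. The following bound is a variant of a theorem of
Bastianelli and Picoco \cite[Theorem 2.5]{BP}.

\begin{lemma}\label{lem:bound}
Let \(x_1+\dots+x_k=0\) be an irreducible relation among nonzero
decomposable \(r\)-vectors, with associated subspaces \(K_i\). Put
\(n=\dim\sum K_i\) and \(d=\dim\langle x_1,\dots,x_k\rangle\). Then
\(n\le d+r-1\le k+r-2\).
\end{lemma}
\begin{proof}
We use the splitting theorem of Lovitz and Petrov \cite{LP} in the
following form. If nonzero tensors \(v_i\otimes y_i\) satisfy an
irreducible relation, their span has dimension at least
\(\dim\langle v_i\rangle+\dim\langle y_i\rangle-1\).

The case \(r=1\) is clear. For \(r>1\), choose a general linear form
\(a\) on \(U=\sum K_i\). The contractions \(y_i=\iota_ax_i\) again
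satisfy an irreducible relation. Put \(U'=\sum(K_i\cap\Ker a)\), and
write \(x_i=v_i\wedge y_i\). The natural map
\(\bw^rU\to(U/U')\otimes\bw^{r-1}U\) sends \(x_i\) to
\(\bar v_i\otimes y_i\). The resulting relation is irreducible, as one
sees by applying \(a\) to the first factor. The \(\bar v_i\) span
\(U/U'\). By induction,
\[
d\ge(n-\dim U')+(\dim U'-r+2)-1=n-r+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:config}
Let \((K_1,\dots,K_k)\in G_3^k\) be dependent, with \(k\le8\) and
\(K_i\cap K_j=0\) for \(i\ne j\). Put \(n=\dim\sum K_i\).
\begin{enumerate}
\item[(a)] We have \(k\ge5\) and \(n\le k+1\).
\item[(b)] If \(k=5\), there is an identification
\(\sum K_i=\C^2\otimes K_1\) under which \(K_i=p_i\otimes K_1\), with
\(p_i\in\PP^1\).
\item[(c)] If \(k=6\), some line meets five of the \(K_i\).
\item[(d)] Suppose that \(k=8\), \(n=9\), and no line meets five of the
\(K_i\). Then \(\sum K_i=\C^3\otimes K_1\) and \(K_i=p_i\otimes K_1\).
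Either the \(p_i\in\PP^2\) lie on a smooth conic, or exactly four lie on
each of two lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a relation \(\sum x_i=0\) with all terms nonzero. By
Lemma~\ref{lem:bound} and disjointness, an irreducible subrelation has
at least five terms. So the relation is irreducible, and (a) follows.

The \emph{support} of a trivector \(w\) is the smallest subspace \(U\)
with \(w\in\bw^3U\). Its annihilator is \(\{a\mid\iota_aw=0\}\). We
record three consequences of Lemma~\ref{lem:bound}.

\begin{enumerate}
\item[(i)] Project the relation to \(V/V_2\). The surviving terms are
those with \(K_i\cap V_2=0\), and they split into irreducible relations.
For such a relation with \(e\) terms, the corresponding \(K_i\) span at
most \(e+3\) dimensions. In particular, \(e\ge3\).

\item[(ii)] A sum of three of the \(x_i\) has support the sum of the
three \(K_i\). Otherwise, contraction would give a relation among at
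most three bivectors with pairwise disjoint supports.

\item[(iii)] Suppose that the support of \(w=x_1+\dots+x_4\) has
codimension at least two in \(U=K_1+\dots+K_4\). Then \(\dim U=6\).
Indeed, let \(0\ne a\in U^\vee\) satisfy \(\iota_aw=0\). As in (ii), all
four bivectors \(\iota_ax_i\) are nonzero, and their supports span four
dimensions. Hence \(K_i\cap\Ker a\subset K_1+K_2\). As \(a\) varies in a
pencil, these planes span \(K_i\).
\end{enumerate}

(b) Here \(n=6\). Identify \(K_2\) with \(K_1\) so that \(K_3\) is the
graph of the identity. For \(0\ne v\in K_1\), the line
\(\PP(\C^2\otimes v)\) meets \(K_1,K_2,K_3\). By (i), it meets \(K_4\)
and \(K_5\) too. These are therefore graphs of scalars.

For (c) and (d), let \(s\) be the largest number of the \(K_i\) met by a
line, and suppose \(s\le4\). Number them so that this line meets
\(K_1,\dots,K_s\). Three of the \(K_i\) meet a common line exactly when
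their sum is not direct.

(c) Since \(n\le7\), we have \(s\ge3\). By (i), \(s=3\) and
\(\dim(K_4+K_5+K_6)=6\). By (ii), \(n=6\). Then \(K_3\) and \(K_4\) are
graphs of two isomorphisms \(K_1\to K_2\). An eigenvector of their ratio
gives a line meeting \(K_1,\dots,K_4\), a contradiction.

(d) If \(s=3\), then (i) gives \(\dim(K_4+\dots+K_8)\le8\), and (ii)
gives \(n\le8\). So \(s=4\) or \(s=2\).

Suppose \(s=4\). Put \(U=K_1+\dots+K_4\) and \(U'=K_5+\dots+K_8\). By
(i), \(\dim U'\le7\). The support of \(w=x_1+\dots+x_4\ne0\) lies in
\(K_0=U\cap U'\), which has codimension \(9-\dim U'\ge2\) in \(U\). By
(iii), \(\dim U=6\), and then likewise \(\dim U'=6\). Thus
\(\dim K_0=3\). The proof of (iii) shows that the annihilator of \(K_0\)
in \(U^\vee\) injects into \(K_i^\vee\) for \(i\le4\). So
\(K_0\cap K_i=0\), and the same holds for \(i\ge5\). Apply (b) to the
two five-term relations containing \(w\). This gives the configuration
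with two lines.

Suppose \(s=2\), so any three of the \(K_i\) span the whole
nine-dimensional space. For distinct \(i,j\ge3\), the annihilator
\(A_{ij}\) of \(K_i+K_j\) restricts isomorphically to \(K_1^\vee\) and
to \(K_2^\vee\). It defines an isomorphism
\(g_{ij}:K_1^\vee\to K_2^\vee\). Evaluating the relation on
\(A_{34}\wedge A_{56}\wedge A_{78}\) gives
\[
x_1(a,b,c)=-x_2(g_{34}a,g_{56}b,g_{78}c)\qquad(a,b,c\in K_1^\vee).
\]
Taking \(a=b\) shows that \(g_{34}\) and \(g_{56}\) are proportional.
The same holds for any two disjoint pairs, so all \(g_{ij}\) are
proportional.

Identify \(K_2\) and \(K_3\) with \(K_1\) so that \(K_4=\{(v,v,v)\}\).
For \(j\ge5\), write \(K_j=\{(v,Mv,Nv)\}\). Since \(g_{3j}\) is
proportional to \(g_{34}\), the map \(M\) is scalar. Exchanging the
indices \(2\) and \(3\) shows that \(N\) is scalar. Hence
\(K_i=p_i\otimes K_1\) for all \(i\), with no three \(p_i\) collinear.

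The relation now reads \(\sum c_ip_i^3=0\) with all \(c_i\ne0\). So a
cubic through seven of the points contains the eighth. Apply this to the
conic through five of them, together with the line through two others.
All eight points lie on that conic, which is smooth.
\end{proof}

\end{document}
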